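\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,fullpage}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\fq{{\mathbb F}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\n{{\mathfrak n}}
\def\G{{\mathcal G}}
\def\Ff{{\mathcal F}}
\def\Gal{{\rm Gal}}
\def\Ad{{\rm Ad}}
\def\ad{{\rm ad}}
\def\A{{\rm A}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exem}[theo]{Example}

\begin{document}

\title{Solvable groups, split primes and the Iwasawa $\mu$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iwasawa obtained large $\mu$-invariants from a $\Z_p$-extension whose completely split primes lie above a set of prime numbers of positive density. We prove, for every $p$, that a uniform pro-$p$ group is the Galois group of a finitely ramified extension with this property if and only if it is solvable. For each solvable uniform group this gives a single tower whose $\mu$-invariant tends to infinity along almost all cyclic base changes of degree $p$. We also determine, for every Lie algebra, the residue degrees that such families of split primes can have. Finally, we show that a question of Hajir and Maire on nilpotent groups is equivalent to a problem about digit sums of multiples of primes.
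\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix a prime $p$, possibly $2$, and a non-trivial uniform pro-$p$ group $\Gamma$. By a \emph{$\Gamma$-tower} we mean a Galois extension $L/K$ of a number field, with group $\Gamma$, in which only finitely many places ramify. The $p$-class groups of its layers give rise to two integers $r_{L/K}\leq\mu_{L/K}$, which vanish simultaneously. The first is the rate of growth of the $p$-rank, and the second is the $\mu$-invariant (\S\ref{invariants}).

The first towers with $\mu>0$ are due to Iwasawa \cite{Iw}. In the anticyclotomic $\Z_p$-extension of an imaginary quadratic field, every inert prime other than $p$ splits completely. A cyclic base change of degree $p$ ramified at many of these primes then makes $\mu$ large.

Hajir and Maire \cite{HM} asked which groups can take the place of $\Z_p$. They observed that inert primes split as soon as a Galois automorphism of $K$ acts on $\Gamma$ without fixed points. They realized this situation when $\Gamma$ has a fixed-point-free automorphism of order $m$ prime to $p$, provided that some $p$-rational field is cyclic of degree $m$ over a totally imaginary field. Such a field exists when $p$ is regular and $m$ is an odd divisor of $p-1$. In general its existence is a conjecture.

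We determine exactly how far Iwasawa's phenomenon extends. Let $\Sigma(L/K)$ be the set of prime numbers $q$ such that \emph{some} prime of $K$ above $q$ splits completely in $L$. Let $\Sigma^*(L/K)$ be the set of those for which \emph{every} prime above $q$ does.

\begin{theo}\label{A}
Let $\Gamma$ be a uniform pro-$p$ group.

$(i)$ If $\Gamma$ is solvable, then for every $\varepsilon>0$ there is a $\Gamma$-tower $L/K$, unramified outside $p$, such that $\Sigma^*(L/K)$ has lower density greater than $1-\varepsilon$.

$(ii)$ If $\Gamma$ is not solvable, then for every $\Gamma$-tower $L/K$ there is $\delta>0$ such that
$$|\{q\in\Sigma(L/K):q\leq x\}|=O\big(x/(\log x)^{1+\delta}\big).$$
\end{theo}

No hypothesis is made on $p$ or on the automorphisms of $\Gamma$. The same dichotomy holds for the Iwasawa invariants. Given a $\Gamma$-tower $L/K$, let $\Ff(x)$ be the set of cyclic fields $F/\Q$ of degree $p$ and conductor at most $x$, omitting the finitely many contained in $L$. Each $LF/KF$ is again a $\Gamma$-tower.

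\begin{theo}\label{B}
$(i)$ If $\Gamma$ is solvable, there is a $\Gamma$-tower $L/K$ such that, for every $n$, the proportion of $F\in\Ff(x)$ with $\mu_{LF/KF}\geq r_{LF/KF}\geq n$ tends to $1$ as $x\to\infty$.

$(ii)$ If $\Gamma$ is not solvable, then for every $\Gamma$-tower $L/K$ the mean of $r_{LF/KF}$ over $\Ff(x)$ stays bounded.
\end{theo}

Thus every solvable uniform group has realizations with arbitrarily large $\mu$ over base fields of one fixed degree. A uniform group with a fixed-point-free automorphism of finite order is solvable, so $(i)$ contains Conjecture 0.1 of \cite{HM}.

The number of split primes of norm at most $x$ depends on their residue degrees \cite[\S4.2]{HM}. These are governed by the Lie algebra.

\begin{theo}\label{C}
Let $\g\neq0$ be a Lie algebra over $\Q_p$ and let $m\geq1$. The following are equivalent.

$(a)$ The algebra $\g$ is a quotient of a Lie algebra having a fixed-point-free automorphism $\sigma$ with $\sigma^m=1$.

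$(b)$ For some uniform group $\Gamma$ with Lie algebra $\g$, there is a $\Gamma$-tower whose completely split primes of residue degree dividing $m$ lie above a set of prime numbers of positive upper density.
\end{theo}

Lastly, Question 0.5 of \cite{HM} asks whether every nilpotent uniform group is a quotient of a nilpotent uniform group with a fixed-point-free automorphism of \emph{prime} order $\ell\neq p$. For $m>1$ prime to $p$, let $w_p(m)$ be the least $j\geq 1$ such that $m$ divides a sum of $j$ powers of $p$, repetitions being allowed. This is the least base $p$ digit sum of a positive multiple of $m$.

\begin{theo}\label{D}
For a given $p$, the question has a positive answer if and only if $w_p(\ell)$ is unbounded as $\ell$ runs over the primes. For groups of a given nilpotency class, it has a positive answer for all but finitely many $p$.
\end{theo}

The proof of Theorem \ref{A}$(i)$ has two steps. We first show that, up to finite index, a solvable uniform group is a quotient of a group with a fixed-point-free automorphism, whose order is in general composite. We then realize that group without $p$-rationality. It is enough that the automorphism act trivially on the relations of the ambient Galois group, and a theorem of Washington and Friedman supplies fields where it does.

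The use of fixed-point-free actions to split primes comes from \cite{HM}, where the Galois realization follows Greenberg \cite{Gr}. Lifting through eigenspaces that contain no obstruction appears in work of Ray \cite{Ra} and Maire \cite{Ma}. Skinner and Wiles \cite{SW} used Washington's theorem in a similar way, to enlarge a base field while keeping a Selmer group under control.

We do not prove the conjecture of \cite{HM} on $p$-rational fields, and nothing here bears on the vanishing of the cyclotomic $\mu$-invariant. Also, Theorems \ref{A}$(ii)$ and \ref{B}$(ii)$ concern densities and averages only: a non-solvable tower may still have infinitely many split primes (Example \ref{elkies}).

\section*{Notations}

For a finitely generated pro-$p$ group $P$, we write $d_pP$ for its minimal number of generators, and put $P_1=P$ and $P_{n+1}=P_n^p[P,P_n]$. An automorphism of a group or Lie algebra is \emph{fixed-point-free} if it fixes only the neutral element.

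Lie algebras over $\Q_p$ have finite dimension. Put $\mathbf p=p$ for $p$ odd and $\mathbf p=4$ for $p=2$. We identify uniform groups with $\Z_p$-Lie lattices $T$ satisfying $[T,T]\subset\mathbf pT$, the group law being the Campbell--Hausdorff series \cite[Theorem 9.10]{DSMS}. A uniform group is solvable if and only if its Lie algebra $T\otimes\Q_p$ is.

For a number field $K$, the $p$-part of the class group is $\A(K)$, and $\G_K$ is the Galois group of the maximal pro-$p$ extension $K_{S_p}$ of $K$ unramified outside $p$. Residue degrees are taken over $\Q$.

\section{Arithmetic background}

\subsection{The invariants of a tower}\label{invariants}

Let $L/K$ be a $\Gamma$-tower, with layers $K_n=L^{\Gamma_n}$, and let $X=\varprojlim\A(K_n)$. This is a finitely generated torsion $\Z_p[[\Gamma]]$-module. Taking ranks over $\fq_p[[\Gamma]]$, one sets
$$r_{L/K}={\rm rk}\,X[p],\qquad\mu_{L/K}=\sum_{i\geq0}{\rm rk}\,X[p^{i+1}]/X[p^i].$$

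\begin{theo}[Perbet \cite{Pe}; see {\cite[\S1.1]{HM}}]\label{perbet}
The ratio $d_p\A(K_n)/[K_n:K]$ tends to $r_{L/K}$.
\end{theo}

\subsection{A relative form of $p$-rationality}\label{relative}

\begin{lemm}\label{regular}
Let $k'/k$ be a finite Galois extension with group $\Delta$, where $k$ is totally imaginary of degree $2s$. Then $\Q_p[\Delta]^s$ is a direct summand of $\G_{k'}^{\rm ab}\otimes\Q_p$.
\end{lemm}

\begin{proof}
By class field theory, $\G_{k'}^{\rm ab}\otimes\Q_p$ is the cokernel of a map from $\mathcal O_{k'}^\times\otimes\Q_p$ to $k'\otimes\Q_p\simeq\Q_p[\Delta]^{2s}$. By Dirichlet's theorem, the source embeds in $\Q_p[\Delta]^s$.
\end{proof}

Fix an integer $M>1$ prime to $p$. The compositum of the cyclotomic $\Z_\ell$-extensions of $\Q$, for $\ell\mid M$, has Galois group $\prod_{\ell\mid M}\Z_\ell$. Let $B_e$ be its subfield of degree $M^e$. Put $k_0=\Q(\zeta_{\mathbf p})$ and $k_e=k_0B_e$. Since $p$ is totally ramified in $k_0$ and unramified in $B_e$,
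\begin{equation}\label{product}
\Gal(k_e/\Q)\simeq\Gal(k_0/\Q)\times\Z/M^e\Z.
\end{equation}
The fields $k_e$ are abelian and $p\nmid M$, so the following theorem applies. It is due to Washington when $M$ is a prime power.

\begin{theo}[Washington \cite{Wa}, Friedman \cite{Fr}]\label{friedman}
The order of $\A(k_e)$ is bounded as $e\to\infty$.
\end{theo}

A field $K$ is $p$-rational when $H^2(\G_K,\fq_p)=0$. We shall use the following weaker property instead.

\begin{prop}\label{trivial}
For $e$ large, $\Delta=\Gal(k_{e+1}/k_e)$ acts trivially on $H^2(\G_{k_{e+1}},\fq_p)$.
\end{prop}

\begin{proof}
Write $K=k_{e+1}$, and let $G$ be the Galois group of the maximal extension of $K$ unramified outside $p$. Inflation embeds $H^2(\G_K,\fq_p)$ in $H^2(G,\fq_p)$. As $\zeta_p\in k_e$, Kummer theory and \cite[(8.3.11)]{NSW} give an exact sequence of $\Delta$-modules
$$0\longrightarrow{\rm Cl}(\mathcal O_K[1/p])/p\longrightarrow H^2(G,\fq_p)\longrightarrow\bigoplus_{v\mid p}\fq_p,$$
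where $\Delta$ acts on the last term by permuting the places.

Since $p\nmid|\Delta|$, the map $\A(k_e)\to\A(K)$ is injective. By Theorem \ref{friedman} it is bijective for $e$ large, and then $\Delta$ acts trivially on the first term. The Frobenius of $p$ generates an open subgroup of $\prod_{\ell\mid M}\Z_\ell$. Hence, for $e$ large, $\Delta$ fixes every place of $K$ above $p$. We conclude because $\fq_p[\Delta]$ is semisimple.
\end{proof}

\subsection{Genus theory}

\begin{lemm}\label{genus}
Let $k'/k$ be a cyclic extension of number fields of degree $p$, ramified at $t$ places, infinite places included. Then
$$t-1-[k:\Q]\leq d_p\A(k')\leq p\,\big(d_p\A(k)+t\big).$$
\end{lemm}

\begin{proof}
The lower bound follows from the classical inequality $d_p\A(k')\geq t-1-\dim_{\fq_p}\mathcal O_k^\times/p$; see \cite[Chapter IV, \S4]{Gras}.

Put $C=\Gal(k'/k)$. By Nakayama's lemma, $d_p\A(k')\leq p\,d_p(\A(k')_C)$. The group $\A(k')_C$ corresponds to an unramified extension $k''/k'$, and $k''/k$ is abelian because $C$ is cyclic. The quotient of $\Gal(k''/k)$ by its $t$ non-trivial inertia groups, each of order $p$, is a quotient of $\A(k)$. So $\Gal(k''/k)$ and its subgroup $\A(k')_C$ have $p$-rank at most $d_p\A(k)+t$.
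\end{proof}

\section{Automorphisms of pro-$p$ groups}

\subsection{Fixed points}

\begin{theo}[Borel--Mostow \cite{BM}, Kreknin \cite{Kr}]\label{kreknin}
A Lie algebra over $\Q_p$ with a fixed-point-free automorphism of finite order is solvable.
\end{theo}

The next lemma is essentially in \cite[\S\S2.1, 3.3]{HM}. We need it for groups that are not uniform.

\begin{lemm}\label{coprime}
Let a cyclic group $\Delta=\langle\sigma\rangle$ of order $M$ prime to $p$ act on a finitely generated pro-$p$ group $P$, with $\sigma$ fixed-point-free.

$(i)$ The automorphism $\sigma$ is fixed-point-free on each $P_n/P_{n+1}$.

$(ii)$ If $g\in P\rtimes\Delta$ maps to a generator of $\Delta$, then $g^M=1$.
\end{lemm}

\begin{proof}
$(i)$ If the coset of $y\in P_n$ is fixed, then $y^{-1}\Delta y$ is a complement of $P_{n+1}$ in $P_{n+1}\rtimes\Delta$. By the Schur--Zassenhaus theorem it equals $z^{-1}\Delta z$ for some $z\in P_{n+1}$. The element $yz^{-1}$ of $P$ normalizes $\Delta$, hence centralizes it, so $y=z$.

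$(ii)$ The closed subgroup generated by $g$ is abelian and contains a subgroup of order $M$, which is conjugate to $\Delta$. So a conjugate of $g^M\in P$ is fixed by $\sigma$.
\end{proof}

\subsection{Nilpotent groups}\label{nilpotent}

\begin{lemm}\label{digits}
$(i)$ Let $\zeta$ be a root of unity of order $m>1$ prime to $p$. Let $\tau$ be multiplication by $\zeta$ on the $\Q_p$-vector space $W=\Q_p(\zeta)^d$. Then $\tau$ is fixed-point-free on $W^{\otimes j}$ for $1\leq j<w_p(m)$.

$(ii)$ For $f\geq2$ one has $w_p(p^f-1)=f(p-1)$.
\end{lemm}

\begin{proof}
$(i)$ The eigenvalues of $\tau$ on $W^{\otimes j}$ have the form $\zeta^{p^{i_1}+\cdots+p^{i_j}}$.

$(ii)$ Take a shortest sum of powers of $p$ divisible by $p^f-1$, with exponents reduced modulo $f$. No power occurs $p$ times, since these $p$ terms could be replaced by one. The sum is therefore at most $p^f-1$. So it equals $p^f-1$, and each power occurs $p-1$ times.
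\end{proof}

For a nilpotent Lie algebra $\n$ over $\Q_p$, let $\exp\n$ be the set $\n$ with the Campbell--Hausdorff law. It is a closed subgroup of a group of upper unitriangular matrices. The conditions $a_{ij}\in p^{-s(j-i)}\Z_p$, for $s\geq 0$, exhaust it by open pro-$p$ subgroups. Hence, if a compact group $C$ acts continuously on $\n$ by automorphisms,
\begin{itemize}
\item[$(*)$] every compact subset of $\exp\n$ lies in a $C$-stable open pro-$p$ subgroup.
\end{itemize}
Indeed, one takes the subgroup generated by the $C$-translates of a compact neighbourhood of the subset. Such a subgroup is finitely generated, being compact and analytic.

\subsection{Solvable groups}

\begin{lemm}\label{cartan}
Let $\Gamma$ be a solvable uniform group with Lie algebra $\g$, and put $\n=[\g,\g]$. Then $\Gamma$ is an open subgroup of a $p$-adic Lie group $G=NH$, where $N=\exp\n$ is closed and normal, and $H$ is a finitely generated nilpotent pro-$p$ group.
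\end{lemm}

\begin{proof}
The ideal $\n$ is nilpotent. The set $\Gamma\cap\n$ is a normal subgroup of $\Gamma$ with abelian quotient, and is an open subgroup of $N$. Let $\Gamma$ act on $N$ through $\Ad$, and put
$$G=(N\rtimes\Gamma)/\{(y^{-1},y):y\in\Gamma\cap\n\}.$$
Then $G=N\Gamma$, the subgroup $\Gamma$ is open, and $G/N$ is abelian.

Let $\h$ be a Cartan subalgebra of $\g$, so that $\g=\h+\n$. As $\g$ is solvable, its Cartan subalgebras are conjugate under $\Ad(N)$ \cite[Chapter VII, \S3, no.~4]{Bo}. Given generators $\gamma_1,\dots,\gamma_d$ of $\Gamma$, we can thus find $y_i\in N$ such that $\Ad(y_i\gamma_i)$ preserves $\h$. Let $H$ be the closed subgroup generated by the $y_i\gamma_i$. By $(*)$, the $y_i$ lie in a pro-$p$ subgroup of $N$ normalized by $\Gamma$. So $H$ is pro-$p$, and $G=NH$. It remains to show that $H$ is nilpotent.

By Lie's theorem, $\g\otimes\overline\Q_p$ has a complete flag of ideals. The algebra $\g$ acts on its successive quotients by linear forms $\alpha_i$ vanishing on $\n$. Every element of $\Gamma$ or $N$ acts on $\g$ as $\exp(\ad\,y)$ for some $y\in\g$. Hence $G$ preserves the flag, and acts trivially on the quotients with $\alpha_i=0$. Now intersect the flag with $\h\otimes\overline\Q_p$. If the $i$th quotient of the induced filtration is non-zero, then $\alpha_i$ vanishes on $\h$, because $\h$ is nilpotent, and so $\alpha_i=0$. Thus $H$ acts on $\h$ by unitriangular matrices.

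It follows that some term $H'\subset[H,H]$ of the lower central series of $H$ acts trivially on $\h$. An element $y$ of $H'$ lies in $\n$ and satisfies $[y,\h]=0$. Since $\h$ is its own normalizer, $y$ lies in $\mathfrak z\cap\n$, where $\mathfrak z$ is the centre of $\h$. On $\mathfrak z\cap\n$ the group law is addition, and $H$ acts by unitriangular matrices. So the lower central series of $H$ terminates.
\end{proof}

\begin{theo}\label{cover}
Let $\Gamma$ be a solvable uniform group. There is a finitely generated pro-$p$ group $P$, with a fixed-point-free automorphism of finite order prime to $p$, such that $\Gamma$ is a quotient of an open subgroup of $P$.
\end{theo}

\begin{proof}
Take $G=NH$ as in Lemma \ref{cartan}. Let $c\geq1$ bound the nilpotency classes of $\n$ and $H$. Choose $f>c$, put $m=p^f-1$, and let $\zeta$ be a root of unity of order $m$. By Lemma \ref{digits}, $w_p(m)>c$. We cover $H$ and $N$ separately, and then combine the two covers.

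\emph{The group $H$.} Let $\Phi$ be the free pro-$p$ group of rank $fd$, where $d=d_pH$. Multiplication by $\zeta$ on $\Phi/\Phi_2\simeq\fq_{p^f}^d$ lifts to an automorphism $\tau_1$ of $\Phi$ of order $m$ \cite[\S2.2]{HM}. As $p\nmid m$, we have $\Phi^{\rm ab}\simeq\Z_p[\zeta]^d$ as a $\langle\tau_1\rangle$-module. Let $\widetilde H$ be the largest quotient of $\Phi$ of class at most $c$. Its lower central factors are quotients of $(\Phi^{\rm ab})^{\otimes j}$ with $j\leq c$. By Lemma \ref{digits}, and because $p\nmid m$, the automorphism $\tau_1$ is fixed-point-free on each factor, hence on $\widetilde H$. Fix any surjection $\widetilde H\to H$.

\emph{The group $N$.} Let $\widetilde\n$ be the free nilpotent Lie algebra of class $c$ on the $\Q_p$-vector space $\n\otimes\Q_p(\zeta)$. The group $H$ acts on it through $\n$. This action commutes with the automorphism $\tau_2$ induced by $\zeta$, which is fixed-point-free by Lemma \ref{digits}. A non-zero linear form $\Q_p(\zeta)\to\Q_p$ induces an $H$-equivariant surjection $\pi:\widetilde\n\to\n$. By $(*)$, there is an open pro-$p$ subgroup $U$ of $\exp\widetilde\n$, stable under $H\times\langle\tau_2\rangle$, such that $\pi(U)$ contains the compact set $\Gamma H\cap N$. The image of the homomorphism
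\begin{equation}\label{toG}
U\rtimes H\longrightarrow G,\qquad(u,h)\longmapsto\pi(u)h,
\end{equation}
then contains $\Gamma$.

\emph{Combining the two.} Let $\Delta=\langle\sigma\rangle$ be cyclic of order $m^2$, with $\sigma$ acting on $\widetilde H$ as $\tau_1$, and put $D=\widetilde H\rtimes\Delta$. The subgroup $D'=\widetilde H\times\langle\sigma^m\rangle$ has index $m$. Let it act on $U$, with $\widetilde H$ acting through $H$ and $\sigma^m$ acting as $\tau_2$. Then $D$ acts by right translation on
$$V=\{\varphi:D\to U\ :\ \varphi(xy)=x\cdot\varphi(y)\text{ for }x\in D',\ y\in D\}\simeq U^m.$$
Put $P=V\rtimes\widetilde H$, a normal subgroup of $V\rtimes D$. The element $\sigma^m$ is central in $D$, so it acts on $V$ by applying $\tau_2$ to the values. Thus $\sigma$ is fixed-point-free on $V$ and on $P/V=\widetilde H$, hence on $P$.

Evaluation at $1$ gives a surjection $P\to U\rtimes H$. Composing with \eqref{toG}, we obtain a continuous homomorphism $P\to G$ whose image contains the open subgroup $\Gamma$. The preimage of $\Gamma$ is the required subgroup.
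\end{proof}

\subsection{Lifts}

\begin{prop}\label{lift}
Let $P$, $\Delta$ and $M>1$ be as in Lemma \ref{coprime}, and let the $k_e$ be the fields of \S\ref{relative}. For every large $e$, there is a Galois extension $L'/k_e$ with group $P\rtimes\Delta$ such that the fixed field of $P$ is $k_{e+1}$ and $L'/k_{e+1}$ is unramified outside $p$.
\end{prop}

\begin{proof}
Take $e$ so large that Proposition \ref{trivial} applies and $[k_e:\Q]\geq2d_pP$. Identify $\Delta$ with $\Gal(k_{e+1}/k_e)$, and write $\G=\G_{k_{e+1}}$. By the Schur--Zassenhaus theorem, $E=\Gal((k_{e+1})_{S_p}/k_e)$ is isomorphic to $\G\rtimes\Delta$.

The ring $\Z_p[\Delta]$ is a product of discrete valuation rings. So Lemma \ref{regular} shows that $\G^{\rm ab}$ maps onto $\Z_p[\Delta]^{d_pP}$, and hence onto the $\Delta$-module $P/P_2$. This gives a surjection $\rho_2:E\to(P/P_2)\rtimes\Delta$ over $\Delta$.

Suppose that $\rho_2$ has been lifted to $\rho_n:E\to(P/P_n)\rtimes\Delta$. Put $W=P_n/P_{n+1}$, on which $E$ acts through $\Delta$. The obstruction to lifting $\rho_n$ one step further lies in
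$$H^2(E,W)=\big(H^2(\G,\fq_p)\otimes W\big)^\Delta=H^2(\G,\fq_p)\otimes W^\Delta=0.$$
Here we used Proposition \ref{trivial} and Lemma \ref{coprime}$(i)$. In the limit we get $\rho:E\to P\rtimes\Delta$. It is surjective because $P_2$ is the Frattini subgroup of $P$.
\end{proof}

\section{Proofs of the main results}

\subsection{The principle}

In a family of cyclic base changes, the split primes control the invariant $r$ from both sides. The lower bound is the argument of \cite{Iw} and \cite[\S3.1]{HM}.

\begin{prop}\label{principle}
Let $L/K$ be a $\Gamma$-tower and let $K'/K$ be cyclic of degree $p$, with $K'\not\subset L$. Let $t$ be the number of places of $K$ that ramify in $K'$ and split completely in $L$. Then
$$t-[K:\Q]\leq r_{LK'/K'}\leq p\,(r_{L/K}+t).$$
\end{prop}

\begin{proof}
Each of these $t$ places has $[K_n:K]$ extensions to $K_n$, all ramified in $K_nK'$. Any other place ramified in $K'$ has an infinite decomposition group in $\Gamma$, since $\Gamma$ is torsion-free. It therefore has $o([K_n:K])$ extensions to $K_n$. So $K_nK'/K_n$ is ramified at $(t+o(1))[K_n:K]$ places. Now apply Lemma \ref{genus} and Theorem \ref{perbet}.
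\end{proof}

\subsection{The solvable case}\label{solvable}

\begin{proof}[Proof of Theorem \ref{A}$(i)$]
Let $P$ be given by Theorem \ref{cover}, let $M$ be the order of its automorphism, and let $L'/k_e$ be given by Proposition \ref{lift}. Choose an open subgroup $P'$ of $P$ with a surjection $P'\to\Gamma$. Let $K$ be the fixed field of $P'$, and $L$ that of the kernel. Then $k_{e+1}\subset K\subset L\subset L'$, and $L/K$ is a $\Gamma$-tower unramified outside $p$.

Put $n=[k_0:\Q]$. For $q\nmid pM$, let $x_q\in\Z/M^{e+1}\Z$ be the Frobenius of $q$ in $B_{e+1}$. Let $\mathcal Q_e$ be the set of $q$ such that the subgroup generated by $nx_q$ contains $M^e$. If $q\notin\mathcal Q_e$, then $\ell^{e+1}$ divides $nx_q$ for some prime $\ell\mid M$. By Dirichlet's theorem, the density of $\mathcal Q_e$ is at least $1-\sum_{\ell\mid M}n\ell^{-e-1}$. This exceeds $1-\varepsilon$ for $e$ large.

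Let $q\in\mathcal Q_e$. In the decomposition \eqref{product} for $k_{e+1}$, the $n$th power of the Frobenius of $q$ is $(1,nx_q)$. So the decomposition group of $q$ contains $\Delta$, and every prime of $k_e$ above $q$ is inert in $k_{e+1}$. Such a prime is unramified in $L'$. By Lemma \ref{coprime}$(ii)$, its Frobenius elements in $P\rtimes\Delta$ satisfy $g^M=1$. Hence every prime of $k_{e+1}$ above $q$ splits completely in $L'$, and $\mathcal Q_e\subset\Sigma^*(L/K)$.
\end{proof}

By \eqref{product}, the primes of $\mathcal Q_e$ congruent to $1$ modulo $\mathbf p$ also have positive density when $e$ is large.

\subsection{The non-solvable case}

\begin{prop}\label{converse}
Let $L/K$ be a $\Gamma$-tower and let $m\geq1$. Suppose that the Lie algebra $\g$ of $\Gamma$ does not satisfy condition $(a)$ of Theorem \ref{C}. Then, for some $\delta>0$, only $O(x/(\log x)^{1+\delta})$ prime numbers $q\leq x$ lie below a completely split prime of residue degree dividing $m$.
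\end{prop}

\begin{proof}
The Galois closure $\widetilde L$ of $L$ over $\Q$ is the compositum of finitely many conjugates of $L$. So it is finitely ramified, and $G=\Gal(\widetilde L/\Q)$ is a compact $p$-adic Lie group. The subgroup $J=\Gal(\widetilde L/L)$ is normal in the open subgroup $\Gal(\widetilde L/K)$. Its Lie algebra $\mathfrak j$ is therefore an ideal of the Lie algebra $\mathfrak G$ of $G$, and $\mathfrak G/\mathfrak j=\g$. Each $q$ to be counted that is unramified in $\widetilde L$ has a Frobenius element in the closed analytic set
$$Z=\{g\in G:g^m\in J\}.$$

Suppose that $Z$ has an interior point $g$, and put $\theta=\Ad(g)$. For $y\in\mathfrak G$ and small $t\in\Q_p$,
$$\exp(ty)\exp(t\theta y)\cdots\exp(t\theta^{m-1}y)=(\exp(ty)g)^mg^{-m}\in J.$$
Differentiating at $t=0$ gives $(1+\theta+\cdots+\theta^{m-1})\mathfrak G\subset\mathfrak j$. The left side is $\theta$-stable, so it lies in the ideal $\mathfrak j'=\bigcap_{i\in\Z}\theta^i\mathfrak j$. On $\mathfrak G/\mathfrak j'$ we then have $1+\theta+\cdots+\theta^{m-1}=0$. So $\theta$ is fixed-point-free on this algebra and satisfies $\theta^m=1$. Since $\mathfrak G/\mathfrak j'$ maps onto $\g$, this contradicts the hypothesis.

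Thus $Z$ has empty interior, and $\dim Z<\dim G$. The set $Z$ has finitely many conjugates, so their union is a closed analytic set of dimension less than $\dim G$, stable under conjugation. By Serre \cite[Th\'eor\`emes 8 and 10]{Se}, the number of $q\leq x$ with Frobenius in such a set is $O(x/(\log x)^{1+\delta})$ for some $\delta>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}$(ii)$]
By Theorem \ref{kreknin}, condition $(a)$ fails for every $m$. Apply Proposition \ref{converse} with $m=[K:\Q]!$.
\end{proof}

\begin{rema}
Condition $(a)$ always fails for $m=1$. So almost no prime that splits completely in $K/\Q$ lies in $\Sigma(L/K)$, and density $1$ cannot be reached in Theorem \ref{A}$(i)$.
\end{rema}

\subsection{The invariants under base change}

We use the standard count of cyclic fields by conductor; see \cite{Wo}. One has $|\Ff(x)|\sim c_px$ with $c_p>0$. For finitely many given primes $q\equiv1\pmod{\mathbf p}$, the events ``$q$ ramifies in $F$'' are asymptotically independent, with probabilities $(p-1)/(q+p-1)$.

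\begin{proof}[Proof of Theorem \ref{B}]
Let $t(F)$ be the number $t$ of Proposition \ref{principle} for $K'=KF$.

$(i)$ Take the tower of \S\ref{solvable}. Let $\mathcal Q$ be a finite set of primes $q\equiv1\pmod{\mathbf p}$ that lie in $\mathcal Q_e$ and are unramified in $K$. Then $t(F)$ is at least the number of $q\in\mathcal Q$ ramified in $F$. As $x\to\infty$, this number is distributed as a sum of independent Bernoulli variables, with mean
$$\lambda=\sum_{q\in\mathcal Q}\frac{p-1}{q+p-1}$$
and variance at most $\lambda$. So the fields with $t(F)<\lambda/2$ have upper density at most $4/\lambda$. We can make $\lambda$ as large as we wish, and the lower bound of Proposition \ref{principle} concludes.

$(ii)$ Let $q\neq p$. A Dirichlet character of order $p$ and conductor at most $x$, ramified at $q$, is the product of one of at most $p-1$ characters modulo $q$ and a character of order dividing $p$ and conductor at most $x/q$. So $q$ ramifies in $O(x/q)$ fields of $\Ff(x)$, uniformly in $q$. Counting the places above $p$ and $\infty$ trivially, we get
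$$\frac1{|\Ff(x)|}\sum_{F\in\Ff(x)}t(F)\ll[K:\Q]\Big(1+\sum_{q\in\Sigma(L/K)}\frac1q\Big).$$
The series converges by Theorem \ref{A}$(ii)$ and partial summation. Now use the upper bound of Proposition \ref{principle}.
\end{proof}

\section{Complements}

\subsection{Counting the split primes}

\begin{proof}[Proof of Theorem \ref{C}]
Proposition \ref{converse} shows that $(b)$ implies $(a)$. Conversely, let $\g'\to\g$ and $\sigma$ be as in $(a)$. Here $p$ may divide $m$, and we rely on Leopoldt's conjecture for abelian fields, proved by Brumer \cite{Br}, in place of Proposition \ref{trivial}.

Let $k$ be an imaginary cyclotomic field of $2$-power conductor and degree at least $2\dim\g'$. Let $k'$ be its compositum with a cyclic field of degree $m$ and odd conductor. Let a generator of $\Delta=\Gal(k'/k)$, also written $\sigma$, act on $\g'$ as $\sigma$. Let $S$ consist of the places of $k$ above $p$ and those ramified in $k'$. Let $G$ be the Galois group of the maximal extension of $k$ unramified outside $S$, and $G'$ the kernel of $G\to\Delta$.

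Choose a $\sigma$-stable lattice $T\subset\g'$ with $[T,T]\subset\mathbf pT$, and put $T(j)=p^jT$. These are uniform groups. The product of $x\in T(i)$ and $y\in T(j)$ is congruent to $x+y$ modulo $T(i+j)$.

By Brumer's theorem $H^2(G',\Q_p)=0$ \cite[\S10.3]{NSW}. So the finitely generated module $H^2(G,T)$ is killed by some $p^e$. As ${\rm cd}_pG\leq2$, the group $H^2(G,T(j))$ maps onto $H^2(G,T(j)/T(j+1))$. It follows that the map
\begin{equation}\label{zero}
H^2\big(G,T(j)/T(j+1)\big)\longrightarrow H^2\big(G,T(j-e)/T(j+1)\big)
\end{equation}
is zero. Also $H^1(G,\g')={\rm Hom}_\Delta(G',\g')$. By Lemma \ref{regular}, there is therefore a continuous cocycle $z:G\to T$ with $z(G')\supset T(b)$ for some $b\geq0$. Choose $a>b+e$, so large that $\Ad(u)\sigma$ is fixed-point-free on $\g'$ for all $u\in T(a)$.

The cocycle $p^az$ defines a homomorphism $\rho_{2a}:G\to(T(a)/T(2a))\rtimes\Delta$. Suppose that $\rho_j:G\to(T(a)/T(j))\rtimes\Delta$ has been constructed, with $j\geq2a$. The group $T(j-e)/T(j+1)$ is central in $T(a)/T(j+1)$, and its law is addition. The obstruction to lifting $\rho_j\bmod T(j-e)$ to level $j+1$ is the image under \eqref{zero} of the obstruction to lifting $\rho_j$. So there exists $\rho_{j+1}\equiv\rho_j\bmod T(j-e)$. The $\rho_j$ converge to a continuous homomorphism
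$$\rho:G\to T(a)\rtimes\Delta,\qquad\rho\equiv\rho_{2a}\bmod T(2a-e).$$
Since $2a-e>a+b$, the group $\rho(G')\cap T(a+b)$ maps onto the Frattini quotient of $T(a+b)$. Hence $\rho(G')\supset T(a+b)$.

Let $L'$ be the field cut out by $\rho$. Let $K$ be the fixed field of $T(a+b)$, and $L$ that of the kernel of $T(a+b)\to\g$. Then $\Gal(L/K)$ is uniform with Lie algebra $\g$. Let $q\neq p$ be an unramified prime whose Frobenius in $k'/\Q$ is $\sigma$. A Frobenius element $g\in G$ above $q$ satisfies $\rho(g)=u\sigma$ with $u\in T(a)$. The element $\rho(g)^m\in T(a)$ is fixed by $\Ad(u)\sigma$, so it is trivial. Thus the primes of $k'$ above $q$, which have degree $m$, split completely in $L'$. The primes of $K$ above $q$ then have degree $m$ and split completely in $L$.
\end{proof}

The tower just constructed has $\gg x^{1/m}/\log x$ completely split primes of norm at most $x$.

\subsection{Three examples}

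\begin{exem}
Let $\g=\langle x,y,z\rangle$ be the Heisenberg algebra, with $[x,y]=z$. It is the Lie algebra of the groups $\Gamma(s)$ of \cite[\S4.1]{HM}. The least $m$ in Theorem \ref{C} is $3$ if $p\equiv1\pmod3$, and $4$ otherwise.

Indeed, $m\leq2$ forces commutativity. If $p\equiv1\pmod3$, multiply $x,y,z$ by $\zeta_3,\zeta_3,\zeta_3^2$. If not, the two eigenspaces of a fixed-point-free automorphism of order $3$ are Galois conjugate over $\Q_p$ and commute with each other. Their images in the plane $\g^{\rm ab}\otimes\Q_p(\zeta_3)$ would be non-zero, orthogonal for the bracket, and spanning. This is impossible. For $m=4$, put $R=\Q_p[i]/(i^2+1)$ and $\g'=\Q_px\ltimes(Ry\oplus Rz)$, with $[x,ay]=az$ and $Rz$ central. Multiply the three summands by $-1$, $i$ and $-i$. Any non-zero linear form on $R$ gives a surjection $\g'\to\g$.

Every open subgroup of $\exp\g$ contains an open copy of $\Gamma(s)$, as one sees by dilating. So for every $p$ there are $\Gamma(s)$-towers with $\gg x^{1/4}/\log x$ split primes of norm at most $x$.
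\end{exem}

\begin{exem}
Let $\g=\langle x,y\rangle$ with $[x,y]=y$. Every automorphism acts trivially on $\g^{\rm ab}$, so the method of \cite{HM} does not apply directly to the non-abelian groups $\Z_p\rtimes\Z_p$. But $\g$ is a quotient of $\langle x,y_+,y_-\rangle$, where $[x,y_\pm]=\pm y_\pm$ and $[y_+,y_-]=0$. On this algebra $(x,y_+,y_-)\mapsto(-x,y_-,-y_+)$ is a fixed-point-free automorphism of order $4$.
\end{exem}

\begin{exem}\label{elkies}
Take an elliptic curve over $\Q$ without complex multiplication. Its projective $p$-adic representation has open image in ${\rm PGL}_2(\Z_p)$, so it yields a $\Gamma$-tower with Lie algebra $\mathfrak{sl}_2$. At a supersingular prime $q\geq5$, $q\neq p$, the Frobenius has trace zero and hence projective order $2$. So $q\in\Sigma^*(L/K)$. By Elkies \cite{El} there are infinitely many such $q$.
\end{exem}

\subsection{Automorphisms of prime order}

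\begin{prop}\label{prime}
Let $\ell\neq p$ be a prime and let $c\geq1$.

$(i)$ If $w_p(\ell)>c$, every nilpotent uniform group of class at most $c$ is a quotient of a nilpotent uniform group with a fixed-point-free automorphism of order $\ell$.

$(ii)$ Let $\Gamma$ be a uniform group whose Lie algebra $\g$ is free nilpotent of class $2c$ on two generators. If $\Gamma$ is a quotient of a uniform group with a fixed-point-free automorphism of order $\ell$, then $w_p(\ell)>c$.
\end{prop}

\begin{proof}
$(i)$ Let $T$ be the Lie lattice of the group and $d$ its rank. With the bracket $\mathbf p^{-1}[\ ,\ ]$, it is a quotient of the free nilpotent $\Z_p$-Lie algebra $T'$ of class $c$ on the module $\Z_p[\zeta_\ell]^d$. Multiply both brackets by $\mathbf p$. Then $T'$ becomes a nilpotent uniform group mapping onto the given one. By Lemma \ref{digits}, the automorphism induced by $\zeta_\ell$ is fixed-point-free.

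$(ii)$ Let $\g'$ be the Lie algebra of the cover, and put $E=\Q_p(\zeta_\ell)$. The automorphism defines a grading $\g'\otimes E=\bigoplus_{a\in\Z/\ell\Z}\g'_a$ with $\g'_0=0$. Let $V_a$ be the image of $\g'_a$ in the plane $\g^{\rm ab}\otimes E$. The Frobenius of $E/\Q_p$ maps $V_a$ onto $V_{pa}$. The $V_a$ span the plane, so there are independent vectors $u_1\in V_a$ and $v_1\in V_b$, possibly with $a=b$.

Suppose that $h_1+\cdots+h_j\equiv0\pmod\ell$, where $j\leq c$ and the $h_i$ are powers of $p$. We may assume $h_1=1$. For $i\geq2$, choose non-zero $u_i\in V_{ah_i}$ and $v_i\in V_{bh_i}$. Lift all these vectors to the corresponding components of $\g'\otimes E$. The iterated bracket of the lifts lies in $\g'_0$, so it vanishes. Taking the term of degree $2j$ of its image in $\g\otimes E$, we find that the left-normed bracket
$$[u_1,v_1,u_2,v_2,\dots,u_j,v_j]$$
vanishes in the free Lie algebra. But $[u_1,v_1]\neq0$, and in a free Lie algebra a non-zero element of degree $1$ commutes only with its multiples. This is a contradiction.
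\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
The equivalence follows from Proposition \ref{prime}. Now fix $c$ and an odd prime $s>c$, and let $\Phi_s$ be the $s$th cyclotomic polynomial. By a theorem of Siegel \cite{Si}, the greatest prime factor $\ell$ of $\Phi_s(p)$ tends to infinity with $p$.

Suppose that $w_p(\ell)\leq c$. Reducing exponents modulo $s$, we find that $\ell$ divides $f(p)$, for some non-zero polynomial $f$ of degree less than $s$ with non-negative integer coefficients and $f(1)\leq c$. As $f(1)<s$, the polynomials $f$ and $\Phi_s$ are coprime. Their resultant is a non-zero multiple of $\ell$ of absolute value at most $c^{s-1}$. So $w_p(\ell)>c$ for all large $p$, and Proposition \ref{prime}$(i)$ applies.
\end{proof}

\begin{rema}
We do not decide whether $w_p$ is unbounded on the primes; see Ska\l ba \cite{Sk} for related problems. For $p=2$, it would follow from the existence of infinitely many Mersenne primes, by Lemma \ref{digits}$(ii)$. In the other direction, the exponential sum estimates of \cite{BGK} bound $w_p(\ell)$ in terms of $\varepsilon$ whenever $p$ has order at least $\ell^\varepsilon$ modulo $\ell$. So a positive answer for $p$ would imply that, for every $A$, infinitely many of the numbers $p^n-1$ have a prime factor larger than $n^A$. Stewart's lower bound \cite{St} is of size $n^{1+o(1)}$. This is why Theorem \ref{cover} uses automorphisms of composite order.
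\end{rema}

\end{document}
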